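\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assnot}[theorem]{Assumption-Notation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\shExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sh}{\mathcal}
\newcommand{\cO}{\mathcal{O}}
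\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rQgr}{\mathrm{Qgr}\text{-}}
\newcommand{\lQgr}{\text{-}\mathrm{Qgr}}

\title{A short proof of Sierra's theorem on geometric idealizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the idealizer, in a twisted homogeneous coordinate ring $B(X,\cL,\sigma)$, of the right ideal of a closed subscheme $Z$. Sierra described the noetherian properties, $\chi$ conditions and cohomological dimension of $R$ in terms of the translates $\sigma^nZ$. We give a short proof of her theorem. It rests on one criterion for $R\otimes_\kk C$ to be left noetherian, where $C$ is any commutative noetherian algebra. In particular, $R$ is left noetherian if and only if $\{\sigma^nZ\}_{n\ge0}$ is critically transverse.
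\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Idealizers supply many of the graded noetherian rings with unexpected homological behavior. Stafford and Zhang \cite{SZ} used idealizers on $\mathbb P^1$ to show that the $\chi$ conditions can fail. Rogalski \cite{Ro2} showed that the idealizer of a sufficiently general point of a higher-dimensional projective space is noetherian, but strongly noetherian on one side only. Sierra \cite{Si} extended these results to subschemes of arbitrary projective varieties. Our purpose is to prove her theorem, in its general form, by a much shorter route.

The rings in question are the following. The ground field $\kk$ is algebraically closed.

\begin{construction}\label{const}
Let $X$ be an integral projective $\kk$-scheme with an automorphism $\sigma$ and an invertible sheaf $\cL$. Write $\cF^\sigma=\sigma^*\cF$ and $\cL_n=\cL\otimes\cL^\sigma\otimes\dots\otimes\cL^{\sigma^{n-1}}$. Call a sheaf \emph{positive} if it is globally generated and has no higher cohomology. We assume that $\cL$ is \emph{$\sigma$-ample}: for each coherent $\cF$, the sheaf $\cF\otimes\cL_n$ is positive for $n\gg0$. Let $Z$ be a nonempty closed subscheme with ideal sheaf $\cI$, and put
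\[
B=\bigoplus_{n\ge0}H^0(X,\cL_n),\qquad I=\bigoplus_{n\ge0}H^0(X,\cI\cL_n),\qquad R=\{b\in B\mid bI\subseteq I\}.
\]
The product in $B$ is $ab=a\otimes b^{\sigma^m}$ for $a\in B_m$.
\end{construction}

An algebra $A$ is \emph{strongly right noetherian} if $A\otimes_\kk C$ is right noetherian for every commutative noetherian $\kk$-algebra $C$. Suppose that $A$ is connected graded. It satisfies \emph{right $\chi_j$} if $\Ext^i_A(\kk,M)$ is finite-dimensional for all $i\le j$ and all finitely generated graded right modules $M$. Let $\pi$ be the quotient functor from graded right modules to $\rQgr A$, their category modulo \emph{torsion} modules (unions of finite-dimensional submodules). The \emph{right cohomological dimension} of $A$ is that of the functor $\Hom_{\rQgr A}(\pi A,-)$. Each notion has a left-hand version.

\begin{defn}
Let $S\subseteq\mathbb Z$ be infinite. The family $\{\sigma^nZ\}_{n\in S}$ is \emph{critically transverse} if, for each closed subscheme $Y\subseteq X$, all but finitely many $n\in S$ satisfy $\shTor_j(\cO_{\sigma^nZ},\cO_Y)=0$ for every $j\ge1$. We say that $Z$ has \emph{pure codimension $1$} if all its components, embedded ones included, have codimension $1$.
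\end{defn}

\begin{theorem}[{Sierra \cite[Theorem 10.2]{Si}}]\label{main}
Suppose that each irreducible component $Y$ of $Z$ has $\sigma^n(Y^{\mathrm{red}})\not\subseteq Z$ for $n\gg0$. Let $d=\codim Z$.
\begin{enumerate}
\item $R$ is right noetherian exactly when $\{n\ge0\mid\sigma^nx\in Z\}$ is finite for every $x\in X$.
\item In that case $R$ is strongly right noetherian.
\item Left $\chi_1$ fails for $R$.
\item Suppose that $\{\sigma^nZ\}_{n\ge0}$ is critically transverse. Then $R$ is left noetherian, and the sequence $\{(\cI\cL_n)_{\sigma^n}\}$ is right and left ample. The latter means that for each coherent $\cF$, both $\cF\otimes\cI\cL_n$ and $\cI\cL_n\otimes\cF^{\sigma^n}$ are positive for $n\gg0$.
\item $R$ is strongly left noetherian exactly when $\{\sigma^nZ\}_{n\ge0}$ is critically transverse and $Z$ has pure codimension $1$.
\item Right $\chi_{d-1}$ holds if $\{\sigma^nZ\}_{n\le0}$ is critically transverse and either $d=\dim X$ or both $X$ and $Z$ are smooth. Right $\chi_d$ fails if $R$ is noetherian.
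\item If $R$ is noetherian, its cohomological dimension is finite on both sides.
\item If $R\otimes_\kk R$ is left noetherian, then $Z$ has pure codimension $1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Si}, which is the only one we know, first treats a sheaf of bimodule algebras and then passes to global sections. In that passage the implication from ``$R$ is left noetherian'' to critical transversality is obtained only in special cases, and the general case is left open \cite[\S7]{Si}. Parts (5)--(8) therefore need separate arguments there. In the affine setting of skew group rings, Reynolds \cite{Re} proved the corresponding equivalence.

Our main observation is that the projective problem can be moved to an affine chart $U$. If $R$ is left noetherian, then so is $R\otimes_\kk\cO(U)$, by the Hilbert basis theorem. Over this larger ring the local sections of the relevant $\shTor$ sheaves form a finitely generated module, and this forces the sheaves to vanish in large degree. We obtain a necessary and sufficient condition for $R\otimes_\kk C$ to be left noetherian (Theorem~\ref{left}), which is the basis for the remaining arguments.

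As a result we need no bimodule algebras, Fujita vanishing, hypercohomology, generic flatness or intersection multiplicities. Nor do we need to know that $B$ is strongly noetherian or satisfies $\chi$. Beyond textbook commutative algebra and sheaf cohomology, we use only the general facts listed in Theorem~\ref{quoted}, and no result of \cite{Si}. The proof also gives somewhat more: the converse to (4), part (6) without any smoothness or dimension hypothesis, and the bound $\dim X$ in (7). Several steps adapt earlier arguments, which we credit where they occur.

\section{Definitions}

We begin by fixing notation and describing the graded pieces of $R$.

\begin{assnot}\label{ass}
Throughout, the data are those of Construction~\ref{const}, and $\sigma^n\xi\notin Z$ for each generic point $\xi$ of $Z$ and $n\gg0$. The letter $C$ denotes a nonzero commutative noetherian $\kk$-algebra. We write $R_C=R\otimes_\kk C$ and $X_C=X\times\Spec C$, and we use the same symbols for $\sigma$, $Z$ and sheaves on $X$ as for their base changes to $X_C$.
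\end{assnot}

Note that $B$ is a domain, and that $Z\ne X$, so $I\ne0$. Points are scheme-theoretic unless said to be closed. An $\mathbb N$-graded ring is noetherian on a given side if its graded ideals on that side are finitely generated. Since the graded pieces of $R_C$ are finite $C$-modules, it is enough to generate each such ideal in large degree by finitely many of its elements.

Here are the results that we quote. Only the first is used before Section~\ref{PROJ}.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.2]{Ke} For each coherent $\cF$ on $X$, the sheaf $\cL_n\otimes\cF^{\sigma^n}$ is positive for $n\gg0$.
\item \cite[Theorems 1.3 and 1.4]{AV} The ring $B$ is noetherian, and $\Gamma_*\cF=\bigoplus_{n\ge0}H^0(X,\cF\otimes\cL_n)$ induces an equivalence $\Qcoh X\simeq\rQgr B$. For coherent $\cF$ the module $\Gamma_*\cF$ is finitely generated, and every finitely generated graded right module agrees in large degree with such a module. By $(1)$ there is likewise an equivalence $\Qcoh X\simeq B\lQgr$ taking $\cO_X$ to $\pi B$.
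\item \cite[Corollary 3.6 and Proposition 7.2]{AZ} Let $A$ be connected graded and right noetherian, let $M$ be a finitely generated graded right module, and put $H^i_\fm(M)=\varinjlim_s\Ext^i_A(A/A_{\ge s},M)$. Then $\Ext_A^i(\kk,M)$ is finite-dimensional for all $i\le j$ if and only if $H^i_\fm(M)_n=0$ for all $i\le j$ and $n\gg0$. The natural map $M_n\to\Hom(\pi A,\pi M[n])$ has kernel $H^0_\fm(M)_n$ and cokernel $H^1_\fm(M)_n$, and $H^{i+1}_\fm(M)_n\cong\Ext^i(\pi A,\pi M[n])$ for $i\ge1$.
\end{enumerate}
\end{theorem}

As $\cI\cL_m$ is globally generated for $m\gg0$, a section $b\in B_n$ lies in $R$ exactly when $b\,\cI^{\sigma^n}\subseteq\cI\cL_n$. Thus
\begin{equation}\label{Rn}
R_n=H^0\bigl(X,(\cI:\cI^{\sigma^n})\cL_n\bigr).
\end{equation}
For an ideal sheaf $\cJ$ on $X_C$, the subsheaf $(\cJ:\cI^{\sigma^n})/\cJ$ of $\cO/\cJ$ is supported on $\sigma^{-n}Z$. Hence
\begin{equation}\label{colon}
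(\cJ:\cI^{\sigma^n})=\cJ\quad\text{if $\sigma^n\eta\notin Z$ for all associated points $\eta$ of $\cO/\cJ$.}
\end{equation}
If $Z$ has no embedded components, it follows at once that $R_n=I_n$ for $n\gg0$. The next lemma covers the general case.

\begin{lemma}\label{nil}
The elements of $R_n$ vanish on $Z^{\mathrm{red}}$ for $n\gg0$, and some power of $R_+$ lies in $I$. If $R$ is left or right noetherian, then $\dim_\kk R/I<\infty$.
\end{lemma}

\begin{proof}
Choose $m$ so that $\sigma^n\xi\notin Z$ for all $n\ge m$ and all generic points $\xi$ of $Z$. Localizing \eqref{Rn} at each $\xi$ shows that $R_{\ge m}$ vanishes on $Z^{\mathrm{red}}$.

Fix a primary decomposition of $\cI$, and choose $e$ so that each component contains the $e$th power of its radical. Let $r=r_1\cdots r_e$ with each $r_i$ homogeneous of degree at least $m$, and put $n_i=\deg(r_1\cdots r_i)$, with $n_0=0$. Let $\eta$ be an associated point of $Z$. If $\sigma^{n_i}\eta\notin Z$ for some $i$, then by \eqref{Rn} the section $r_1\cdots r_i$ lies in $\cI$ at $\eta$, and so does $r$. Otherwise each of the $e$ factors $r_{i+1}^{\sigma^{n_i}}$ of $r$ vanishes at $\eta$. In both cases $r$ lies in the primary component belonging to $\eta$. So $r\in I$, and $R_+^{me}\subseteq I$. Finally, a one-sided noetherian connected graded algebra is finitely generated, so the powers of $R_+$ then have finite codimension.
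\end{proof}

\section{Critical transversality}

In this section we recast critical transversality in a form that makes sense over $C$, and draw its consequences for the local structure of $Z$. The sheaf $\cL$ plays no part, so the results apply equally to $\sigma^{-1}$. The following definition extends one in \cite[\S4]{Si}.

\begin{defn}
\emph{Property $T$ holds over $C$} if, for each coherent sheaf $\cF$ on $X_C$, the map $\cI\otimes\cF^{\sigma^n}\to\cF^{\sigma^n}$ is injective for $n\gg0$.
\end{defn}

The kernel of this map is $\shTor_1(\cO_Z,\cF^{\sigma^n})=\shTor_1(\cO_{\sigma^nZ},\cF)^{\sigma^n}$. Applying property $T$ to the syzygies of $\cF$ gives $\shTor_j(\cO_Z,\cF^{\sigma^n})=0$ for any fixed $j\ge1$ and $n\gg0$. The case $j=2$ shows that $\cI\otimes(-)^{\sigma^n}$ keeps any given short exact sequence of coherent sheaves exact for $n\gg0$. By faithful flatness, property $T$ over $C$ implies property $T$ over $\kk$.

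The upper bound in part (3) below is due to Hochster; it appears in \cite[\S5]{Si}, together with the equivalence.

\begin{lemma}\label{CT}
Property $T$ holds over $\kk$ if and only if $\{\sigma^nZ\}_{n\ge0}$ is critically transverse. In that case:
\begin{enumerate}
\item each point of $X$ lies on $\sigma^nZ$ for only finitely many $n\ge0$;
\item if $\eta$ is an associated point of $Z$, then $\cO_{X,\eta}$ is regular and $\sigma^n\eta\notin Z$ for $n\gg0$;
\item $d\le\pd\cO_{Z,y}\le\dim X$ for all $y\in Z$, where $\pd$ is taken over $\cO_{X,y}$;
\item for each coherent $\cF$ and $n\gg0$, we have $\shTor_j(\cO_{\sigma^nZ},\cF)=0$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coherent sheaf is a quotient of a finite sum of invertible sheaves, so it has a finite filtration whose factors are invertible twists of sheaves $\cO_Y$. Thus critical transversality implies property $T$. Now assume property $T$. We prove (1)--(4); the last of these includes critical transversality.

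(1) We may take the point $x$ to be closed. If $x\in\sigma^nZ$, then $\shTor_1(\cO_{\sigma^nZ},\kk(x))$ is the fibre at $x$ of the ideal of $\sigma^nZ$, which is nonzero.

(2) Take an effective Cartier divisor $D$ containing $Z$ and the singular locus of $X$. For $n\gg0$ we have $\shTor_1(\cO_{\sigma^nZ},\cO_D)=0$, so $D$ contains no associated point of $\sigma^nZ$. Hence $\sigma^n\eta$ is a regular point of $X$ outside $Z$, and $\eta$ is regular too.

(3) Put $X_0=X$, and let $X_{i+1}$ be the reduced singular locus of $X_i$. Each $X_i$ is $\sigma$-invariant, so $\shTor_j(\cO_Z,\cO_{X_i})=0$ for all $j\ge1$. A closed point $y$ is a regular point of some $X_i$. Then $\kk(y)$ has a resolution of length at most $\dim X$ by free $\cO_{X_i,y}$-modules, and this resolution computes $\shTor_j(\cO_Z,\kk(y))$. The upper bound follows at closed points, and hence everywhere. For the lower bound, localize at a generic point $\xi$ of $Z$ that specializes to $y$. By (2), $\cO_{Z,\xi}$ is a nonzero module of finite length over a regular local ring of dimension at least $d$, so its projective dimension is at least $d$.

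(4) By (3), only the finitely many $j\le\dim X$ need be considered.
\end{proof}

The next lemma is the classical determinant argument for ideals with finite free resolutions; compare \cite{Ma}.

\begin{lemma}\label{cartier}
If $\{\sigma^nZ\}_{n\ge0}$ is critically transverse, then $Z$ has pure codimension $1$ if and only if $\cI$ is invertible.
\end{lemma}

\begin{proof}
Principal ideals in regular local rings are unmixed, so Lemma~\ref{CT}(2) gives ``if.'' Conversely, let $Z$ have pure codimension $1$, and suppose that $y$ is a generic point of the locus where $\cI$ is not invertible. Put $A=\cO_{X,y}$ and $J=\cI_y$. The local rings of $X$ at the associated points of $Z$ are discrete valuation rings, so $y$ is not such a point and $\depth A/J\ge1$. Since $1\le\pd A/J<\infty$, the Auslander--Buchsbaum formula gives $\depth A\ge2$, and hence $\depth J\ge2$. On the punctured spectrum $V$ of $A$, the ideal $J$ is invertible and has a finite free resolution. Taking determinants, $J|_V\cong\cO_V$. So $J=\Gamma(V,J)\cong\Gamma(V,\cO_V)=A$, a contradiction.
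\end{proof}

\section{Ampleness}

We need one vanishing lemma. It is proved with the invertible sheaves $\cE_a=(\cL_a^{-1})^{\sigma^{-a}}$, which satisfy
\begin{equation}\label{Ea}
\cL_n\otimes\cE_a^{\sigma^n}=\cL_{n-a}\qquad(n\ge a\ge0).
\end{equation}

\begin{lemma}\label{vanish}
Let $\cF$ be a coherent sheaf on $X_C$. Then $\cF\otimes\cL_n$ is positive for $n\gg0$. If property $T$ holds over $C$, then so is $\cI\cL_n\otimes\cF^{\sigma^n}$.
\end{lemma}

\begin{proof}
As $X$ is projective, $\cF$ is a quotient of a finite sum of copies of an invertible sheaf $\sh H$ that comes from $X$. By Theorem~\ref{quoted}(1), the sheaf $\sh H\otimes\cE_a^{-1}=(\cL_a\otimes\sh H^{\sigma^a})^{\sigma^{-a}}$ is globally generated for some $a$. So there is an exact sequence
\[
0\to\cF'\to\cE_a^{\oplus s}\to\cF\to0.
\]
Let $\Phi_n$ be the functor $-\otimes\cL_n$ in the first case, and $\cI\cL_n\otimes(-)^{\sigma^n}$ in the second. For $n\gg0$ it keeps this sequence exact. The sheaf $\Phi_n\cE_a$ is $\cE_a\otimes\cL_n$ or $\cI\cL_{n-a}$, and so is positive for $n\gg0$ by $\sigma$-ampleness and flat base change. Therefore $\Phi_n\cF$ is globally generated, and $H^q(\Phi_n\cF)\cong H^{q+1}(\Phi_n\cF')$ for $q\ge1$. The vanishing now follows, for all $\cF$, by descending induction on $q$. The induction starts because $X_C$ is covered by $\dim X+1$ affine open sets.
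\end{proof}

\section{Noetherian idealizer rings}

We now settle all the noetherian questions. To generate a one-sided ideal we follow the method used for $B$ in \cite{AV}: choose finitely many elements that generate a suitable ideal sheaf, and kill $H^1$ of the relations. That ideal quotients govern one side of an idealizer and $\Tor_1$ the other was shown by Stafford \cite{St} and Rogalski \cite[\S2]{Ro2}.

\begin{proposition}\label{right}
If $\{n\ge0\mid\sigma^nx\in Z\}$ is finite for all $x\in X$, then $R$ is strongly right noetherian. Conversely, if $R$ is right noetherian, then these sets are finite and $B_R$ is finitely generated.
\end{proposition}

\begin{proof}
Suppose that the sets are finite, and let $K$ be a graded right ideal of $R_C$. Multiplication by $b\in K_a$ is a map $\cI^{\sigma^a}\otimes\cL_a^{-1}\to\cO_{X_C}$. Let $\cJ$ be the sum of the images of these maps, over all $a$ and $b$. Finitely many elements $b_i\in K_{a_i}$ already give a surjection $\bigoplus_i\cI^{\sigma^{a_i}}\otimes\cL_{a_i}^{-1}\to\cJ$. Tensor it with $\cL_n$ and apply Lemma~\ref{vanish} to the kernel. For $n\gg0$ we get
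\[
\sum_i b_i(I_{n-a_i}\otimes C)=H^0(\cJ\cL_n)=H^0\bigl((\cJ:\cI^{\sigma^n})\cL_n\bigr)\supseteq K_n.
\]
The second equality is \eqref{colon}, which applies because $\cO/\cJ$ has finitely many associated points. The inclusion holds by the definition of $\cJ$. So the $b_i$ generate $K$ in large degree.

Conversely, let $R$ be right noetherian. For $0\ne u\in I$ we have $B_R\cong uB\subseteq R$, so $B_R$ is noetherian. It suffices to consider a closed point $x$. Let $J\subseteq B$ be the right ideal of sections vanishing at $x$. The module $\{b\in B\mid bI\subseteq J\}/J$ is finitely generated over $R/I$, so it is finite-dimensional by Lemma~\ref{nil}. It contains $B_n/J_n$ whenever $\sigma^nx\in Z$, and $B_n/J_n\ne0$ for $n\gg0$.
\end{proof}

The following criterion is the center of the paper. The module $Q$ in its proof is the one used in \cite[\S7]{Si}, following \cite[\S9]{KRS}, to contradict generic flatness.

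\begin{theorem}\label{left}
The ring $R_C$ is left noetherian if and only if property $T$ holds over $C$. In particular, $R$ is left noetherian if and only if $\{\sigma^nZ\}_{n\ge0}$ is critically transverse, and then $R_n=I_n$ for $n\gg0$.
\end{theorem}

\begin{proof}
Assume property $T$ over $C$. By Lemma~\ref{CT}(2), \eqref{Rn} and \eqref{colon}, we have $R_n=I_n$ for $n\gg0$. Let $K$ be a graded left ideal of $R_C$. Each $b\in K_a$ gives a map $b^{\sigma^{-a}}\colon\cE_a\to\cO_{X_C}$. Let $\cJ$ be the sum of the images, and choose finitely many $b_i\in K_{a_i}$ giving an exact sequence
\[
0\to\sh N\to\bigoplus_i\cE_{a_i}\to\cJ\to0.
\]
For $n\gg0$, property $T$ implies that the sequence stays exact under $\cI\cL_n\otimes(-)^{\sigma^n}$. Applied to $\cJ$ and $\cO/\cJ$, it also gives $\cI\otimes\cJ^{\sigma^n}=\cI\cJ^{\sigma^n}=\cI\cap\cJ^{\sigma^n}$. By Lemma~\ref{vanish}, $H^1(\cI\cL_n\otimes\sh N^{\sigma^n})=0$. Taking sections and using \eqref{Ea}, we find that for $n\gg0$
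\[
\sum_i(I_{n-a_i}\otimes C)\,b_i=H^0\bigl((\cI\cap\cJ^{\sigma^n})\cL_n\bigr)\supseteq K_n.
\]
So $R_C$ is left noetherian.

Conversely, let $R_C$ be left noetherian. Then so is $R$, by faithful flatness, and $R/I$ is finite-dimensional by Lemma~\ref{nil}. Fix a coherent sheaf $\cF$ on $X_C$ and an affine open set $U\subseteq X$. Put $A=\cO(U)\otimes_\kk C$ and $N=\cF(U\times\Spec C)$. Since $A$ is a finitely generated $C$-algebra, $R_A$ is left noetherian by the Hilbert basis theorem. Consider
\[
P=\bigoplus_{n\ge0}\Gamma(\sigma^{-n}U,\cL_n)\quad\supseteq\quad Q=\bigoplus_{n\ge0}\Gamma(\sigma^{-n}U,\cI\cL_n).
\]
Let $b\in B_m$ act on $P$ by $p\mapsto b\otimes p^{\sigma^m}$, and let $f\in\cO(U)$ act on $P_n$ as multiplication by $f^{\sigma^n}$. These actions commute. We have $IP\subseteq Q$, and $RQ\subseteq Q$ by \eqref{Rn}. Thus
\[
\Theta=\ker\bigl(Q\otimes_{\cO(U)}N\to P\otimes_{\cO(U)}N\bigr)
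\]
is a graded left $R_A$-module. Its piece $\Theta_n$ consists of the sections of the sheaf $\shTor_1(\cO_Z,\cF^{\sigma^n})\otimes\cL_n$ over the affine open set $\sigma^{-n}U\times\Spec C$.

The action of an element of $I$ on $Q$ factors as $Q\subseteq P\to Q$, so $I\Theta=0$. Choose $n_0$ so that $\cI\cL_n$ is globally generated for $n\ge n_0$. Then $Q_{\ge n_0}\otimes_{\cO(U)}N$ is a quotient of the finitely generated $R_A$-module $I_{\ge n_0}\otimes_\kk N$. Its submodule $\Theta_{\ge n_0}$ is therefore finitely generated over $(R/I)\otimes_\kk A$, and so $\Theta_n=0$ for $n\gg0$. Letting $U$ run over a finite affine cover of $X$ proves property $T$. The second assertion follows from Lemma~\ref{CT}.
\end{proof}

To disprove the strong noetherian property we must exhibit a ring $C$. Earlier authors \cite{Ro1,KRS} used the infinite affine blowups of \cite{ASZ}. A Kronecker function ring, in the sense of Krull \cite{Kr}, does the job for any sequence of points.

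\begin{lemma}\label{PID}
Let $x_0,x_1,\dots$ be closed points of $X$. There are a $\kk$-algebra $C$ that is a principal ideal domain and a $\kk$-morphism $\Spec C\to X$ whose image contains $x_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal closed set containing $x_n$ for infinitely many $n$. It is irreducible. Give it the reduced structure, and let $\Spec D$ be a nonempty smooth affine open subset. By minimality, $S=\{n\mid x_n\in\Spec D\}$ is infinite, and a nonzero element of $D$ vanishes at $x_n$ for only finitely many $n\in S$.

For $n\in S$, the order of vanishing at $x_n$ is a valuation $v_n$ on $D$. Extend it to $D[t]$ by taking the minimum over coefficients, and then to the fraction field $F$ of $D[t]$. For $0\ne f\in F$, almost all $v_n(f)$ are zero. Put
\[
C=\{f\in F\mid v_n(f)\ge0\text{ for all }n\in S\}.
\]
Then $D[t]\subseteq C$, and the prime $\{f\in C\mid v_n(f)>0\}$ lies over $x_n$.

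In a nonzero ideal of $C$, choose $f\ne0$ with $\sum_nv_n(f)$ least, and let $g$ be any element of the ideal. Write $f$ and $g$ over a common denominator in $D[t]$. If $s$ exceeds the degree of the numerator of $f$, then $v_n(f+t^sg)=\min(v_n(f),v_n(g))$ for all $n$. By the choice of $f$ we have $v_n(g)\ge v_n(f)$ for all $n$, and so $g\in fC$.
\end{proof}

\begin{proposition}\label{strong}
$R$ is strongly left noetherian if and only if $\{\sigma^nZ\}_{n\ge0}$ is critically transverse and $\cI$ is invertible.
\end{proposition}

\begin{proof}
By Theorem~\ref{left} we may assume critical transversality, and we must decide whether property $T$ holds over every $C$.

Let $\cI$ be invertible and let $\cF$ be coherent on $X_C$. The map $\cI\otimes\cF^{\sigma^n}\to\cF^{\sigma^n}$ is injective provided that no associated point of $\cF$ lies over $\sigma^nZ$. By Lemma~\ref{CT}(1), this is so for $n\gg0$.

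If $\cI$ is not invertible, its fibre at some closed point $x$ has dimension at least $2$. Apply Lemma~\ref{PID} to the points $\sigma^nx$ to obtain $\phi\colon\Spec C\to X$. Property $T$ for the structure sheaf of the graph of $\phi$ would say that $\phi^*(\cI^{\sigma^{-n}})$ embeds in $C$, and hence is cyclic, for $n\gg0$. But this module has a fibre of dimension at least $2$ whenever $\sigma^nx$ is in the image of $\phi$.
\end{proof}

For $R\otimes_\kk R$ we write down an infinitely generated left ideal. Antisymmetric tensors play a similar role, for generically reduced $Z$, in the remark that ends \cite[\S7]{Si}.

\begin{proposition}\label{tensor}
If $R\otimes_\kk R$ is left noetherian, then $\{\sigma^nZ\}_{n\ge0}$ is critically transverse and $\cI$ is invertible.
\end{proposition}

\begin{proof}
The quotient $R$ is left noetherian, so by Theorem~\ref{left} we have critical transversality and $R_n=I_n$ for $n\gg0$. Let $V$ be the fibre of $\cI$ at a closed point $x$. We show that $\dim V\le1$. Trivialize the fibre of $\cL$ at each $\sigma^ix$, for $i\ge0$. Evaluation at $x$ then gives maps $\rho\colon I_n\to V$, surjective for $n\gg0$, such that
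\[
\rho(rb)=b(\sigma^mx)\,\rho(r)\qquad(r\in I_m,\ b\in B_a).
\]
Let $K$ be the left ideal of $R\otimes R$ generated by all $f\otimes g-g\otimes f$ with $f,g\in I_a$ and $a\ge1$. It is generated by finitely many of these elements. So for $n\gg0$ its piece of bidegree $(n,n)$ is spanned by elements $rf\otimes sg-rg\otimes sf$ with $f,g\in I_a$ and $r,s\in R_{n-a}=I_{n-a}$. By the displayed formula, $\rho\otimes\rho$ kills each of them. Hence $\rho(f)\otimes\rho(g)=\rho(g)\otimes\rho(f)$ for all $f,g\in I_n$, and $\dim V\le1$.
\end{proof}

\section{Proj and cohomological dimension}\label{PROJ}

The homological properties of $R$ can be read off on $X$ by means of the following lemma. It is due to Rogalski \cite[Lemma 3.2]{Ro2}, building on \cite[Proposition 2.7]{SZ}; we include a proof.

\begin{lemma}\label{equiv}
If $R$ is right noetherian, restriction of scalars induces equivalences $\rQgr B\simeq\rQgr R$ and $B\lQgr\simeq R\lQgr$. The object $\pi R$ corresponds to $\pi I$ on the right and to $\pi B$ on the left.
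\end{lemma}

\begin{proof}
Since $B_R$ is finitely generated and $R/I$ is finite-dimensional, the two-sided ideal $BI$ has finite codimension in $B$. Both $R$ and $B$ are finitely generated algebras. So a module over $R$, or over $B$, is torsion exactly when each element is killed by a power of $I$, or of $BI$. If $B=\sum b_iR$, then $(BI)^s=BI^s=\sum b_iI^s$. Hence a left or right $B$-module is torsion if and only if it is torsion over $R$.

Consider the natural maps $M\otimes_RI\to M$ for right $R$-modules and $M\to B\otimes_RM$ for left $R$-modules. Their kernels and cokernels are quotients of $\Tor_i^R(M,R/I)$ and $\Tor^R_i(B/R,M)$ with $i\le1$, and so are killed by $I$. It follows that $-\otimes_RI$ and $B\otimes_R-$ preserve isomorphisms modulo torsion. They therefore descend to the quotient categories, where they are right inverses to restriction. They are also left inverses: if $M$ is a $B$-module, the first map is $B$-linear, and the second is a section of the $B$-linear map $B\otimes_RM\to M$. Applying the two functors to $R$ gives the last assertion.
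\end{proof}

\begin{proposition}\label{cd}
If $R$ is noetherian, its left and right cohomological dimensions are at most $\dim X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{equiv} and Theorem~\ref{quoted}(2), the cohomology groups in question are $H^i(X,\cF)$ on the left and $\Ext^i_X(\cI,\cF)$ on the right, for $\cF$ quasicoherent. The former vanish for $i>\dim X$. By Theorem~\ref{left} and Lemma~\ref{CT}(3), each $\cI_y$ has finite projective dimension, which is at most $\dim\cO_{X,y}$ by the Auslander--Buchsbaum formula. So $\shExt^q(\cI,\cF)$ is supported on the closed set $\{y\mid\pd\cI_y\ge q\}$, of codimension at least $q$. Thus $H^p(X,\shExt^q(\cI,\cF))=0$ for $p+q>\dim X$, and the local-to-global spectral sequence for $\Ext$ finishes the proof.
\end{proof}

\section{The $\chi$ conditions for idealizers}

On the left we use the argument of \cite{SZ} and \cite[Proposition 4.2]{Ro2}.

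\begin{proposition}\label{leftchi}
$R$ fails left $\chi_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{nil}, $R_n\ne B_n$ for $n\gg0$. As $IB\subseteq R$, the same lemma shows that a power of $R_+$ kills the left module $B/R$. So the socle $\Hom_R(\kk,B/R)$ has elements of arbitrarily large degree. It embeds in $\Ext^1_R(\kk,R)$, because $B$ is a domain and so $\Hom_R(\kk,B)=0$.
\end{proof}

On the right we use a geometric form of \cite[Proposition 4.1]{Ro2}, as in \cite[\S8]{Si}.

\begin{lemma}\label{chi}
Let $R$ be right noetherian. Then $R$ satisfies right $\chi_j$ if and only if, for each coherent $\cF$, we have $\Ext^i_X(\cO_{\sigma^{-n}Z},\cF\otimes\cL_n)=0$ for $i\le j$ and $n\gg0$.
\end{lemma}

\begin{proof}
Finitely generated $B$-modules are finitely generated over $R$. Conversely, a finitely generated graded $R$-module $M$ agrees in large degree with the finitely generated $B$-module $M\otimes_RI$, by the proof of Lemma~\ref{equiv}. The functors $\Ext_R^i(\kk,-)$ preserve finite-dimensionality. So it suffices to test $\chi_j$ on the modules $M=\Gamma_*\cF$ with $\cF$ coherent.

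Under $\rQgr R\simeq\Qcoh X$, the object $\pi M[n]$ corresponds to $\cF_n=(\cF\otimes\cL_n)^{\sigma^{-n}}$. The map $M_n\to\Hom(\pi R,\pi M[n])$ becomes the restriction $H^0(X,\cF_n)\to\Hom(\cI,\cF_n)$. For $n\gg0$ the sheaf $\cF_n$ has no higher cohomology. Comparing Theorem~\ref{quoted}(3) with the long exact sequence of $0\to\cI\to\cO_X\to\cO_Z\to0$ then gives
\[
H^i_\fm(M)_n\cong\Ext^i_X(\cO_Z,\cF_n)\cong\Ext^i_X(\cO_{\sigma^{-n}Z},\cF\otimes\cL_n)
\]
for all $i$. Now apply the criterion in Theorem~\ref{quoted}(3).
\end{proof}

What remains is a computation of depth. Recall that for coherent $\cF$ and a closed subscheme $Y$, the least $i$ with $\shExt^i(\cO_Y,\cF)\ne0$ is $\inf_{y\in Y}\depth\cF_y$ \cite[Proposition 1.2.10]{BH}. The inequality proved in (2) below is part of Auslander's depth formula \cite{Au}.

\begin{proposition}\label{rightchi}
\leavevmode
\begin{enumerate}
\item If $R$ is right noetherian, then it fails right $\chi_d$.
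\item If $\{\sigma^nZ\}_{n\le0}$ is critically transverse, then $R$ satisfies right $\chi_{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $i$ be least with $\sh G=\shExt^i(\cO_Z,\cO_X)\ne0$. Since depth is at most dimension, $i\le d$. By minimality of $i$, we have $\Ext^i_X(\cO_{\sigma^{-n}Z},\cL_n)=H^0(X,\sh G^{\sigma^n}\otimes\cL_n)$. This is nonzero for $n\gg0$ by Theorem~\ref{quoted}(1), so Lemma~\ref{chi} applies.

(2) We use Lemma~\ref{CT} for $\sigma^{-1}$. Its part (1) and Proposition~\ref{right} show that $R$ is right noetherian. Fix a coherent $\cF$, and take $n$ so large that $Y=\sigma^{-n}Z$ has $\shTor_j(\cO_Y,\cF)=0$ for all $j\ge1$. By Lemma~\ref{chi} and the local-to-global spectral sequence, it suffices to show that $\depth\cF_y\ge d$ for each $y\in Y$ with $\cF_y\ne0$.

Put $p=\pd\cO_{Y,y}$, so that $d\le p<\infty$, and $s=\depth\cF_y$. Let $G$ be the quotient of $\cF_y$ by a maximal regular sequence. The Koszul complex is a resolution of $G$ of length $s$ by sums of copies of $\cF_y$, so $\Tor_j(\cO_{Y,y},G)=0$ for $j>s$. The residue field $\kappa$ of $y$ embeds in $G$, and $\Tor_{p+1}(\cO_{Y,y},-)=0$. So the nonzero module $\Tor_p(\cO_{Y,y},\kappa)$ embeds in $\Tor_p(\cO_{Y,y},G)$. Hence $s\ge p\ge d$.
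\end{proof}

\section{Conclusion}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis on $Z$ is that of Assumption-Notation~\ref{ass}. Proposition~\ref{right} gives (1) and (2), and Proposition~\ref{leftchi} gives (3). In (4), right ampleness is $\sigma$-ampleness applied to $\cF\otimes\cI$, left ampleness follows from Lemmas~\ref{CT} and~\ref{vanish}, and $R$ is left noetherian by Theorem~\ref{left}. Parts (5) and (8) follow from Propositions~\ref{strong} and~\ref{tensor} together with Lemma~\ref{cartier}. Finally, (6) is contained in Proposition~\ref{rightchi}, and (7) in Proposition~\ref{cd}.
\end{proof}

The version stated in the introduction of \cite{Si} follows as well. It assumes either that each point of $Z$ returns to $Z$ only finitely often, or that $\{\sigma^nZ\}_{n\in\mathbb Z}$ is critically transverse. Either assumption makes all the sets in Theorem~\ref{main}(1) finite, the second by Lemma~\ref{CT}(1) for $\sigma^{-1}$. In particular, either implies the hypothesis of Theorem~\ref{main}.

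\end{document}
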